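\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Lrad}{\Lambda_{\mathrm{rad}}}
\newcommand{\Lctg}{\Lambda_{\mathrm{ctg}}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\gro}[3]{\langle #1,#2\rangle_{#3}}

\title{A short proof of the Hopf--Tsuji--Sullivan dichotomy\\
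for groups with a contracting element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coulon established the Hopf--Tsuji--Sullivan dichotomy for non virtually cyclic groups
acting properly, with a contracting element, on a proper geodesic space.
We give a short proof of the whole statement, starting from the definitions.
The geometry is reduced to a pair of half-spaces in the horocompactification.
Ergodicity follows from a density theorem and recurrence, with no visual metric
and no ergodic theorem.
\end{abstract}

\noindent
{\footnotesize\textbf{Primary MSC Classification:} 20F65, 20F67, 37A25, 37A40, 37D40.}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $G$ be a non-elementary discrete group of isometries of real hyperbolic space.
A conformal density for $G$ determines a measure that is invariant under the geodesic
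flow of the quotient. If the Poincar\'e series diverges at the dimension of the density,
the flow is conservative and ergodic. Otherwise it is dissipative.
This is the Hopf--Tsuji--Sullivan dichotomy \cite{Hopf,Sullivan}.
All or part of it has been extended to
\begin{itemize}[itemsep=0pt]
\item CAT($-1$) spaces, see Roblin \cite{Roblin};
\item Gromov hyperbolic spaces, see Kaimanovich \cite{Kai94}, Bader--Furman \cite{BF}
and Coulon--Dougall--Schapira--Tapie \cite{CDST};
\item CAT(0) spaces with a rank-one isometry, see Link \cite{Link}.
\end{itemize}

\subsection{Contracting elements}

Loxodromic isometries of hyperbolic spaces, rank-one isometries of proper CAT(0) spaces
and pseudo-Anosov maps acting on Teichm\"uller space have one feature in common:
a geodesic that stays away from an axis has a small projection on it.
Such isometries are called \emph{contracting}.
Coulon \cite{C1} and Yang \cite{Y2} independently developed conformal densities for groups
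containing one, and related the Poincar\'e series to the measure of the radial limit set.
Coulon \cite{C2} then proved the complete dichotomy.
To our knowledge, his is the only proof in this generality.
The purpose of this article is to give a simpler one.

\subsection{Main result}

Let $G$ act properly by isometries on a proper geodesic space $(X,d)$ with base point $o$.
We write $|g|=d(o,go)$. The Poincar\'e series is $\cP_G(s)=\sum_{g\in G}e^{-s|g|}$,
and $\omega_G$ is its critical exponent.
The objects below are those of \cite{C2}. Their definitions are recalled in the text.

\paragraph{The boundary.}
The points of the horoboundary $\partial X$ are cocycles $c\colon X\times X\to\R$.
Two of them are \emph{equivalent} if their difference is bounded.
We denote by $\fB$ the Borel $\sigma$-algebra of $\partial X$.
The sub-$\sigma$-algebra $\fB^+$ consists of the Borel sets that are \emph{saturated},
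i.e.\ unions of equivalence classes.
The boundary contains the radial limit set $\Lrad$ and the smaller contracting limit set
$\Lctg$ (Section~\ref{sec:radial}).

\paragraph{The flow.}
Let $\partial^2X$ be the set of pairs of boundary points with finite Gromov product.
The geodesic flow translates the last coordinate of $SX=\partial^2X\times\R$.
A conformal density yields the Bowen--Margulis measure $m_G$ on the $\sigma$-algebra $\fL_G$
of $G$-invariant Borel subsets of $SX$. This measure is carried by $\partial_0^2X\times\R$,
for a certain open set of pairs $\partial_0^2X$.
Ergodicity refers to the $G$-invariant part $\fL_G^+$ of any admissible $\sigma$-algebra $\fL^+$
(Section~\ref{sec:spaces}).

\paragraph{The dichotomy.}
The next statement combines the two versions of the main theorem of \cite{C2},
given there in the introduction and in the last section.

\begin{theo}[Coulon]\label{main}
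Assume that $G$ contains a contracting element and is not virtually cyclic.
Let $\omega\geq0$, let $\nu=(\nu_x)$ be a $G$-invariant $\omega$-conformal density on
$\partial X$, and put $\lambda=\nu_o\otimes\nu_o$. Let $\fL^+$ be admissible.
The properties within each list below are equivalent, and exactly one of the two lists holds.

\smallskip\noindent\textbf{Convergent case.}
\begin{enumerate}[leftmargin=4em]
\item[\textup{(c1)}] $\cP_G(\omega)<\infty$.
\item[\textup{(c2)}] $\nu_o(\Lrad)=0$.
\item[\textup{(c3)}] The action of $G$ on $(\partial X\times\partial X,\fB\otimes\fB,\lambda)$
is not conservative.
\item[\textup{(c3$'$)}] The action of $G$ on $(\partial_0^2X,\fB\otimes\fB,\lambda)$ is dissipative.
\item[\textup{(c4)}] The flow on $(SX,\fL_G,m_G)$ is dissipative.
\end{enumerate}

\noindent\textbf{Divergent case.}
\begin{enumerate}[leftmargin=4em]
\item[\textup{(d1)}] $\cP_G(\omega)=\infty$, and then $\omega=\omega_G$.
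\item[\textup{(d2)}] $\nu_o(\Lrad)=1$.
\item[\textup{(d2$'$)}] $\nu_o(\Lctg)=1$.
\item[\textup{(d3)}] The action of $G$ on $(\partial X\times\partial X,\fB\otimes\fB,\lambda)$
is conservative.
\item[\textup{(d4)}] The flow on $(SX,\fL_G,m_G)$ is conservative.
\item[\textup{(d5)}] The action of $G$ on $(\partial X\times\partial X,\fB^+\otimes\fB^+,\lambda)$
is ergodic.
\item[\textup{(d6)}] The flow on $(SX,\fL_G^+,m_G)$ is ergodic.
\end{enumerate}
\end{theo}

\subsection{Strategy}

The proof in \cite{C2} follows the Hopf argument. Its test functions come from a visual metric
on a subset of the boundary, built from admissible sequences and cylinders.
The converse implication goes through a study of atoms and their stabilizers.
Both parts rely on the Patterson--Sullivan theory of \cite{C1}.
We replace all of this by four short steps.

\paragraph{Half-spaces.}
Let $a$ be a high power of a contracting element. Roughly, $U^\pm$ is the set of points
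that are closer to $a^{\pm1}o$ than to $o$. Every geodesic from $U^-$ to $U^+$ passes near $o$.
The translates of these two open sets are the only geometric objects we need.

\paragraph{Radial points.}
If $W$ is a set of points of $U^+$ lying in boundedly many shadows, then suitable translates
of $W$ have bounded overlap. Divergence forces $W$ to be null.
This gives (d2) directly, without a second moment estimate or a zero-one law.
Conservativity follows from the formula for the Radon--Nikodym derivatives.

\paragraph{Ergodicity.}
A compact subset of a saturated set and a compact subset of its complement cannot both meet
a distant half-space. This observation takes the place of the visual metric, and yields a
density theorem for $\fB^+$.
Now let $E$ be an invariant set of pairs, and let $u(c)$ be the proportion of $U^+$ filled
by the slice of $E$ over $c$. The density theorem says that $u(g^{-1}c)\to\one_E(c,c')$ as $go$
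moves towards $c'$. Recurrence then gives $u(c)=\one_E(c,c')$.
Thus $\one_E$ depends only on $c$ and, by symmetry, only on $c'$.

\paragraph{Non-ergodicity.}
In the convergent case, the number of visits of an orbit to a saturated version of
$U^-\times U^+$ is an invariant function. It is finite and unbounded, hence not constant.

\begin{rema}
Several of these ideas have precedents.
For hyperbolic groups, double ergodicity is deduced from Lebesgue differentiation and
Poincar\'e recurrence by Bader--Furman \cite{BF} and in the appendix of Garncarek \cite{Gar}.
Our third step follows their scheme. Differentiation along shadows by a Vitali argument
appears in Roblin \cite{Roblin}, and in axiomatic settings in \cite{BCZZ,KZ}.
That contracting shadows shrink to equivalence classes is due to Coulon \cite{C1} and
Yang \cite{Y2}. The second step is modelled on the last-visit argument for transient Markov
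chains; an earlier elementary approach to the radial limit set is Tukia's \cite{Tukia},
see also \cite{MYJ}. The Radon--Nikodym criterion for conservativity and the passage to
one-sided recurrence can be found in Kaimanovich \cite{Kai10}.

We prove every form of these facts that we use. Only two standard properties of contracting
elements are quoted, both in Section~\ref{sec:contracting}. One is independence of the base point.
The other serves only for (d2$'$).
\end{rema}

\section{Groups with a contracting element}\label{sec:contracting}

\paragraph{Notations and vocabulary.}
We keep the hypotheses of Theorem~\ref{main} throughout.
Since the action is proper, each set $\{g\in G:|g|\leq R\}$ is finite.
A \emph{projection} of $x$ on a closed set $Y$ is a point of $Y$ nearest to $x$.

\begin{defi}
A closed set $Y\subset X$ is \emph{$\alpha$-contracting} if, for each geodesic $\sigma$ with
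$d(\sigma,Y)\geq\alpha$, the projections on $Y$ of the points of $\sigma$ form a set of diameter
at most $\alpha$. An element $h\in G$ is \emph{contracting} if $k\mapsto h^ko$ is a
quasi-isometric embedding of $\Z$ whose image is $\alpha$-contracting for some $\alpha>0$.
\end{defi}

This notion does not depend on $o$ \cite[Section~2]{C1}.
Fix a contracting element $h$, and $\alpha$ such that $Y=\langle h\rangle o$ is $\alpha$-contracting.
For (d2$'$) we need the following fact, see Yang \cite[Lemma~3.3]{Y1} and \cite[Section~2]{C1}.
\begin{equation}\label{segments}
\text{There is $\beta>0$ such that every geodesic with endpoints in $Y$ is $\beta$-contracting.}
\end{equation}

Call $k\in\Z$ an \emph{index} of $x\in X$ if $h^ko$ is a projection of $x$ on $Y$.
Every point has an index. If $k$ is an index of $x$, then $k+1$ is an index of $hx$.
Choose an integer $D\geq1$ such that $|h^k|>2\alpha$ whenever $|k|\geq D$, and put
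$r=\alpha+\max_{|k|\leq D}|h^k|$.

\begin{lemm}\label{gate}
If $x$ has an index $\leq k$ and $y$ has an index $\geq k+D$, then every geodesic from $x$ to $y$
passes within distance $r$ of $h^ko$.
\end{lemm}

\begin{proof}
We may assume that $k=0$. The points with an index $\leq0$ and the points with an index $\geq0$
form two closed sets covering $X$. By connectedness, some point $z$ of the geodesic has both
an index $i\leq0$ and an index $j\geq0$.
Let $z'$ be the first point of $[z,y]$ with $d(z',Y)\leq\alpha$, or $z'=y$ if there is none.

The projections of the points of $[z,z']$ form a set of diameter at most $2\alpha$.
This is the triangle inequality if $d(z,Y)\leq\alpha$, and contraction otherwise.
Hence every index $l$ of $z'$ satisfies $j-D<l<i+D$, so $|l|<D$.
It follows that $z'\neq y$. Thus $d(z',Y)\leq\alpha$ and $d(z',o)\leq r$.
\end{proof}

\section{Compactification of \texorpdfstring{$X$}{X}}

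\subsection{Horocompactification}

For $z\in X$ put $b_z(x,y)=d(x,z)-d(y,z)$. The space $\bar X$ is the closure of $\{b_z:z\in X\}$
for uniform convergence on compact sets. It is compact and metrizable.
We identify $z$ with $b_z$ and put $\partial X=\bar X\setminus X$.
Every $c\in\bar X$ satisfies
\[
c(x,z)=c(x,y)+c(y,z)\quad\text{and}\quad |c(x,y)|\leq d(x,y).
\]
The group acts by homeomorphisms through $gc(x,y)=c(g^{-1}x,g^{-1}y)$.
The \emph{Gromov product} is
\[
\gro c{c'}x=\tfrac12\sup_{z\in X}\,[c(x,z)+c'(x,z)].
\]

\begin{defi}
An open set $Q\subset\bar X\times\bar X$ is \emph{$R$-narrow} if, for all
$(x,y)\in Q\cap(X\times X)$, every geodesic from $x$ to $y$ passes within distance $R$ of $o$.
\end{defi}

\begin{lemm}\label{narrow}
Let $Q$ be $R$-narrow and $(c,c')\in Q$.
\begin{enumerate}
\item $\gro c{c'}o\leq R$. In particular, if $c$ is a point $x\in X$, then $c'(x,o)\geq d(x,o)-2R$.
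\item If $(c,c')$ also belongs to $gQ$, then
\[
\min\{c'(o,go),\,c(go,o)\}\geq|g|-4R
\quad\text{or}\quad
\min\{c(o,go),\,c'(go,o)\}\geq|g|-4R.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
The bound on the Gromov product and the alternative in (ii) are closed conditions on $(c,c')$.
As $Q$ and $Q\cap gQ$ are open, we may assume that $(c,c')=(x,y)\in X\times X$.
For any $z\in X$,
\[
d(o,x)+d(o,y)-2R\leq d(x,y)\leq d(z,x)+d(z,y).
\]
This gives the bound in (i). The particular case is obtained by taking $z=x$ in the supremum.

In (ii), a geodesic from $x$ to $y$ contains points $p$ and $q$ within distance $R$ of $o$ and $go$
respectively. If $p$ comes first, then $b_y(p,q)=b_x(q,p)=d(p,q)\geq|g|-2R$.
Replacing $p,q$ by $o,go$ costs at most $2R$, which gives the first alternative.
If $q$ comes first, we get the second.
\end{proof}

\subsection{Half-spaces}

Choose $N\geq2D$ such that $a=h^N$ satisfies $|a|\geq4r+1$. Define the open sets
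\[
U^\pm=\{c\in\bar X: c(o,a^{\pm1}o)>-1\}
\quad\text{and}\quad
U_n^\pm=a^{\pm n}U^\pm\qquad(n\in\Z).
\]
Replacing $h$ by $h^{-1}$ exchanges the signs. We refer to this as \emph{symmetry}.

\begin{prop}\label{half}
For all $n\in\Z$ and $x\in X$, the following holds.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=4em]
\item\label{H1} $U^-\times U^+$ is $r$-narrow.
\item\label{H2} $\bar X=U_n^-\cup U_{-n-1}^+$ and $U_{n+1}^\pm\subset U_n^\pm$.
\item\label{H3} $a^{\pm j}x\in U_n^\pm$ for all large $j$.
\item\label{H4} If $c\in U_{n+1}^\pm$ and $c(o,x)>|a^{n+1}|+2r$, then $x\in U_n^\pm$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $y\in X$ has an index $\leq D$. By Lemma~\ref{gate}, a geodesic from $y$ to $ao$
passes within $r$ of $h^Do$, hence within $2r$ of $o$.
Therefore $d(y,ao)\geq d(y,o)+|a|-4r\geq d(y,o)+1$, that is $y\notin U^+$.
So all indices of points of $U^+\cap X$ are $>D$. By symmetry, those of points of $U^-\cap X$
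are $<-D$. Lemma~\ref{gate} now gives \ref{H1}.
Moreover the open set $U^-\cap U^+$ misses $X$, so it is empty.

Since $aU^-=\{c:c(o,ao)<1\}$, we have $\bar X=aU^-\cup U^+$.
Translating by $a^{-n-1}$ gives the first part of \ref{H2}.
As $U_{n+1}^-$ is disjoint from $U_{-n-1}^+$, it lies in $U_n^-$.
The other inclusion follows by symmetry.

We prove the last two properties for the minus sign.
The indices of $a^{-j}x$ tend to $-\infty$, so this point is eventually outside $U_{-n-1}^+$.
This gives \ref{H3}.
Finally, let $c\in U_{n+1}^-$ and $x\notin U_n^-$. Then $(c,x)\in a^{-n-1}(U^-\times U^+)$.
With $p=a^{-n-1}o$, Lemma~\ref{narrow}(i) gives $c(p,x)+d(p,x)\leq2r$.
Hence $c(o,x)\leq|a^{n+1}|+2r$, which proves \ref{H4}.
\end{proof}

\subsection{Shadows}

The \emph{$R$-shadow} of $g\in G$ is $\cO(g,R)=\{c\in\bar X:c(o,go)\geq|g|-2R\}$.
For $n\geq0$ and $c\in\bar X$, put
\[
\Gamma_n=\{g\in G:g^{-1}o\in U_n^-\},\qquad
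\Gamma=\Gamma_1,\qquad
\Gamma(c)=\{g\in\Gamma:c\in gU^+\}.
\]
The sets $\Gamma_n$ decrease with $n$. By \ref{H1} and Lemma~\ref{narrow}(i),
\begin{equation}\label{inshadow}
gU^+\subset\cO(g,r)\qquad\text{for all }g\in\Gamma_0.
\end{equation}

\begin{lemm}\label{aligned}
Let $g,k\in\Gamma(c)$ with $|g|\leq|k|$. Then
\[
|g^{-1}k|\leq|k|-|g|+4r,\qquad g^{-1}c\in\cO(g^{-1}k,3r),\qquad kU^+\subset\cO(g,3r).
\]
\end{lemm}

\begin{proof}
The pair $(g^{-1}o,g^{-1}c)$ lies in $U^-\times U^+$ and in its translate by $g^{-1}k$.
Since $b_{g^{-1}o}(o,g^{-1}ko)=|g|-|k|$, Lemma~\ref{narrow}(ii) gives the first assertion.
Combining it with \eqref{inshadow}, we get, for every $b\in kU^+$,
\begin{align*}
c(go,ko)&=c(o,ko)-c(o,go)\geq|k|-2r-|g|\geq|g^{-1}k|-6r,\\
b(o,go)&=b(o,ko)-b(go,ko)\geq|k|-2r-|g^{-1}k|\geq|g|-6r.\qedhere
\end{align*}
\end{proof}

The next lemma is the only place where we use that $G$ is not virtually cyclic.

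\begin{lemm}\label{cover}
Let $M=\#\{g\in G:|g|\leq4r+1\}$.
\begin{enumerate}
\item $\#\{g\in\Gamma(c):|g|<T\}\leq MT$ for all $c\in\bar X$ and all integers $T\geq1$.
\item $\#\{g\in\Gamma:|g|<T\}/T$ tends to infinity with $T$.
\item For each $n$ and each sign, finitely many translates of $U_n^\pm$ cover $\bar X$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Lemma~\ref{aligned}, at most $M$ elements of $\Gamma(c)$ have their length in a given
interval $[j,j+1)$. This gives (i).

By \ref{H3}, for each $g\in G$ the element $ga^j$ belongs to $\Gamma$ for all large $j$.
Its length is at most $|g|+j|a|$. So each coset $g\langle a\rangle$ contributes at least
$T/|a|-O(1)$ elements to the count in (ii). There are infinitely many cosets, whence (ii).

Suppose that some $c\in\bar X$ lies in no translate of $U^-$.
For every $g$ we have $(ga)^{-1}c\notin U^-$, so $g^{-1}c\in U^+$ by \ref{H2}.
Thus $\Gamma(c)=\Gamma$, which is incompatible with (i) and (ii).
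Compactness and symmetry now give (iii).
\end{proof}

\subsection{Conformal densities}

A \emph{$G$-invariant $\omega$-conformal density} on $\partial X$ is a family $(\nu_x)_{x\in X}$
of mutually equivalent finite Borel measures on $\partial X$ such that
\[
\nu_o(\partial X)=1,\qquad g_*\nu_x=\nu_{gx},\qquad
\frac{d\nu_x}{d\nu_y}(c)=e^{-\omega c(x,y)}.
\]
We view them as measures on $\bar X$ when convenient. For every Borel set $A$,
\begin{equation}\label{RN}
\nu_o(g^{-1}A)=\int_Ae^{\omega c(o,go)}\,d\nu_o(c).
\end{equation}
Since $|c(o,go)|\leq|g|$ and $\nu_o$ is a probability measure, this implies
\begin{equation}\label{bounds}
\nu_o(gA)\geq e^{-\omega|g|}\nu_o(A)
\quad\text{and}\quad
\nu_o(\cO(g,R))\leq e^{2\omega R}e^{-\omega|g|}.
\end{equation}

\begin{lemm}\label{positive}
All the sets $U_n^\pm$ have positive measure. Moreover $\omega>0$ and $\omega\geq\omega_G$.
If $\cP_G(\omega)=\infty$, then $\omega=\omega_G$ and $\sum_{g\in\Gamma}e^{-\omega|g|}=\infty$.
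\end{lemm}

\begin{proof}
The first assertion follows from Lemma~\ref{cover}(iii).
By \eqref{bounds} and Lemma~\ref{cover}(i),
\[
\nu_o(U^+)\sum_{g\in\Gamma,\,|g|<T}e^{-\omega|g|}
\leq\sum_{g\in\Gamma,\,|g|<T}\nu_o(gU^+)\leq MT.
\]
Hence $\omega>0$ by Lemma~\ref{cover}(ii), and $\sum_{g\in\Gamma}e^{-s|g|}$ converges
for every $s>\omega$.
Let $F\subset G$ be a finite set with $\bar X=F^{-1}U_1^-$.
For each $g\in G$ there is $f\in F$ with $fg^{-1}o\in U_1^-$, so $G=\Gamma F$.
Thus $\sum_{g\in\Gamma}e^{-s|g|}$ and $\cP_G(s)$ converge for the same values of $s$.
The remaining assertions follow.
\end{proof}

\section{Radial limit sets}\label{sec:radial}

\begin{defi}
A point $c\in\partial X$ belongs to the \emph{radial limit set} $\Lrad$ if there is $R$ such that
$c\in\cO(g,R)$ for infinitely many $g\in G$.
\end{defi}

This set is Borel. It is $G$-invariant because $k\cO(g,R)\subset\cO(kg,R+|k|)$.

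An element $g$ has a \emph{$(\beta,L)$-tail} if there is a $\beta$-contracting geodesic ending
at $go$ on which $o$ has a projection at distance at least $L$ from $go$.
Consider the points $c\in\partial X$ for which there are $\beta$ and $R$ such that, for every $L$,
we have $c\in\cO(g,R)$ for infinitely many $g$ with a $(\beta,L)$-tail.
The union of their $G$-orbits is the \emph{contracting limit set} $\Lctg\subset\Lrad$.
It is treated in Corollary~\ref{full}.

\begin{prop}\label{radial}
If $\cP_G(\omega)<\infty$, then $\nu_o(\Lrad)=0$. Otherwise $\nu_o(\Lrad)=1$.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{bounds} and the Borel--Cantelli lemma.
Suppose that $\cP_G(\omega)=\infty$.
Let $W_j$ be the set of points of $U^+$ that lie in $\cO(k,3r)$ for at most $j$ elements $k\in G$.

We claim that any $c\in\bar X$ lies in $kW_j$ for at most $j$ elements $k\in\Gamma$.
Indeed, these elements belong to $\Gamma(c)$. Let $g$ be a shortest one.
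For each of them, Lemma~\ref{aligned} gives $g^{-1}c\in\cO(g^{-1}k,3r)$.
As $g^{-1}c\in W_j$, the claim follows. Consequently
\[
\nu_o(W_j)\sum_{k\in\Gamma}e^{-\omega|k|}\leq\sum_{k\in\Gamma}\nu_o(kW_j)\leq j.
\]
By Lemma~\ref{positive}, every $W_j$ is null. So almost every point of $U^+$ is radial,
and the translates of $U^+$ cover $\bar X$.
\end{proof}

\section{The reduced horoboundary}

This section concerns the $\sigma$-algebra $\fB^+$. It makes no assumption on the Poincar\'e series.

\subsection{A density theorem}

\begin{lemm}\label{separate}
Let $K,K'\subset\partial X$ be compact sets such that no point of $K$ is equivalent to a point
of $K'$. Then $gU^+$ meets both $K$ and $K'$ for only finitely many $g\in\Gamma$.
\end{lemm}

\begin{proof}
Otherwise there are distinct elements $g_j\in\Gamma$ and points $c_j\in K\cap g_jU^+$ and
$c_j'\in K'\cap g_jU^+$, which we may assume to converge to $c\in K$ and $c'\in K'$.
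Fix $x\in X$. We have $g_j^{-1}o\in U_1^-$ and
$b_{g_j^{-1}o}(o,g_j^{-1}x)=|g_j|-d(o,x)\to\infty$.
By \ref{H4}, $x\in g_jU^-$ for large $j$.
By Lemma~\ref{narrow}(i), the numbers $c_j(x,g_jo)$ and $c_j'(x,g_jo)$ then both lie in
$[d(x,g_jo)-2r,\,d(x,g_jo)]$.
Applying this to two points $x,y\in X$ gives $|c_j(x,y)-c_j'(x,y)|\leq4r$ for large $j$.
Hence $|c-c'|\leq4r$ everywhere, a contradiction.
\end{proof}

\begin{prop}\label{density}
Let $A\in\fB^+$ and $\delta>0$. For almost every $c\in\partial X$, all but finitely many
$g\in\Gamma(c)$ satisfy
\[
\left|\frac{\nu_o(g^{-1}A\cap U^+)}{\nu_o(U^+)}-\one_A(c)\right|<\delta.
\]
\end{prop}

\begin{proof}
The left-hand side is unchanged if $A$ is replaced by its complement, so it suffices to consider
points $c\notin A$. Put $\eta=\delta\nu_o(U^+)$ and
\[
\Phi=\{g\in\Gamma:\nu_o(g^{-1}A\cap U^+)\geq\eta\}.
\]
Let $Z$ be the Borel set of those $c\in\partial X\setminus A$ for which $\Gamma(c)\cap\Phi$
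is infinite. We must show that $Z$ is null.

Take compact sets $K\subset Z$ and $K'\subset A$, and let
$\Psi=\{g\in\Phi:gU^+\cap K'=\emptyset\}$.
Since $A$ is saturated, Lemma~\ref{separate} shows that the sets $gU^+$, $g\in\Psi$, cover $K$.
Go through $\Psi$ in order of non-decreasing length, and keep $g$ whenever $gU^+$ is disjoint
from the sets already kept. Call the resulting subset $\Psi_0$.
For each $k\in\Psi$, the set $kU^+$ meets some $gU^+$ with $g\in\Psi_0$ and $|g|\leq|k|$.
By Lemma~\ref{aligned}, the shadows $\cO(g,3r)$, $g\in\Psi_0$, therefore cover $K$.
Using both parts of \eqref{bounds},
\[
\nu_o(K)\leq e^{6\omega r}\sum_{g\in\Psi_0}e^{-\omega|g|}
\leq\frac{e^{6\omega r}}{\eta}\sum_{g\in\Psi_0}\nu_o(A\cap gU^+)
\leq\frac{e^{6\omega r}}{\eta}\,\nu_o(A\setminus K').
\]
By inner regularity, the right-hand side can be made arbitrarily small.
Thus every compact subset of $Z$ is null, and so is $Z$.
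\end{proof}

\subsection{Saturated half-spaces}

\begin{lemm}\label{saturated}
There are $V^\pm\in\fB^+$ such that $U_1^\pm\cap\partial X\subset V^\pm\subset U^\pm$.
\end{lemm}

\begin{proof}
Let $V^+$ be the set of $c\in\partial X$ such that $c-c'$ is bounded for some $c'\in U_1^+$.
It is saturated and contains $U_1^+\cap\partial X$.
It is Borel, because $U_1^+$ is a countable union of compact sets $K$, and each set
$\{c\in\bar X:\sup|c-c'|\leq j\text{ for some }c'\in K\}$ is compact.

Suppose that $c\in V^+\setminus U^+$, and take $c'$ as above.
By \ref{H2}, $(c,c')\in a(U^-\times U^+)$, so $\gro c{c'}o<\infty$.
As $c-c'$ is bounded, $c(o,\cdot)$ is bounded above.
On the other hand, $c$ is the limit of points $z_j\in X$ with $d(o,z_j)\to\infty$.
The maximum of $b_{z_j}(o,\cdot)$ on the closed ball of radius $t$ about $o$ equals $t$ for
large $j$. Hence the same holds for $c(o,\cdot)$ and every $t$, a contradiction.
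The set $V^-$ is obtained by symmetry.
\end{proof}

\section{Geodesic flow}

We write $z=(c,c')$ for a point of $\partial X\times\partial X$.
Subsets of $\bar X\times\bar X$ are tacitly intersected with $\partial X\times\partial X$ when
they are measured or acted upon by the flow.

\subsection{The spaces and the Bowen--Margulis measure}\label{sec:spaces}

Put $\partial^2X=\{z:\gro c{c'}o<\infty\}$ and $SX=\partial^2X\times\R$.
The flow and the action of $G$ on $SX$ are
\[
\phi_t(z,s)=(z,s+t),\qquad g(z,s)=(gz,s+\tau_g(z)),\qquad
\tau_g(z)=\tfrac12[c'(g^{-1}o,o)-c(g^{-1}o,o)].
\]
If $Q$ is $R$-narrow, Lemma~\ref{narrow}(ii) gives
\begin{equation}\label{time}
|\tau_g(z)|\geq|g|-4R\qquad\text{whenever }z\in Q\text{ and }gz\in Q.
\end{equation}
The measure $e^{2\omega\gro c{c'}x}\,\nu_x\otimes\nu_x$ on $\partial^2X$ does not depend on $x$,
by conformality. Hence it is $G$-invariant, and it has the same null sets as $\lambda$
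on $\partial^2X$. Its product $m$ with the Lebesgue measure is invariant under $G$ and the flow.

\paragraph{Squeezing pairs.}
A geodesic $\gamma\colon I\to X$ is a \emph{gradient arc ending at} $c\in\bar X$ if
$c(\gamma(s),\gamma(t))=t-s$ on $I$, and either $c\in X$ is the final point of $\gamma$,
or $c\in\partial X$ and $\sup I=\infty$.
A \emph{complete gradient arc} from $c$ to $c'$ is a gradient arc ending at $c'$ whose reverse is
a gradient arc ending at $c$.
A set $Q\subset\bar X\times\bar X$ is \emph{squeezing} if some compact subset of $X$ meets every
complete gradient arc from $c$ to $c'$, for all $(c,c')\in Q$.
A geodesic segment is a complete gradient arc between its endpoints, so open squeezing sets
are narrow.

Let $\partial_0^2X$ be the set of pairs of boundary points that lie in an open squeezing set.
It is a $G$-invariant subset of $\partial^2X$. By second countability, it is covered by a
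sequence $(Q_i)$ of open squeezing sets. Put $S_0X=\partial_0^2X\times\R$.

\begin{lemm}\label{squeeze}
The set $U_1^-\times U_1^+$ is squeezing. In particular $\lambda(\partial_0^2X)>0$.
\end{lemm}

\begin{proof}
Let $\gamma$ be a complete gradient arc from $c\in U_1^-$ to $c'\in U_1^+$.
If $c'\in X$, then $\gamma$ ends in $U^+$. Otherwise $c'(o,\gamma(t))\to\infty$, so
$\gamma(t)\in U^+$ for large $t$ by \ref{H4}. Likewise $\gamma$ meets $U^-$.
By \ref{H1}, it passes within $r$ of $o$.
The last assertion follows from Lemma~\ref{positive}.
\end{proof}

\paragraph{The quotient measure.}
The \emph{Bowen--Margulis measure} of $A\in\fL_G$ is $m_G(A)=\int_A\chi\,dm$, where $\chi\geq0$
is a Borel function with $\sum_g\chi\circ g=\one_{S_0X}$.
In \cite{C2}, $\chi$ is the indicator of a fundamental domain divided by the order of the stabilizer.
The choice is irrelevant: for a second such function $\chi'$, invariance of $m$ shows that
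$\int_A\chi\,dm$ and $\int_A\chi'\,dm$ both equal $\sum_g\int_A\chi\cdot(\chi'\circ g)\,dm$.
To see that $\chi$ exists, enumerate the sets $Q_i\times[-j,j]$ as $P_1,P_2,\dots$.
By \eqref{time}, $\sum_g\one_{P_l}\circ g$ is bounded by some $M_l\geq1$.
Put $f=\sum_l2^{-l}M_l^{-1}\one_{P_l}$, and take $\chi=f/\sum_gf\circ g$ on $S_0X$
and $\chi=0$ elsewhere.

Only the null sets of $m_G$ will matter. Since $m(A\cap S_0X)=\sum_{g\in G}m_G(A)$,
\begin{equation}\label{null}
m_G(A)=0\iff m(A\cap S_0X)=0\qquad(A\in\fL_G).
\end{equation}
In particular $m_G\neq0$.

\paragraph{Admissible $\sigma$-algebras.}
A $G$-invariant $\sigma$-algebra $\fL^+$ of Borel subsets of $SX$ is \emph{admissible} if it
contains $(E\cap\partial^2X)\times\R$ for every $E\in\fB^+\otimes\fB^+$, and if each of its
flow-invariant members agrees with such a set up to an $m$-null set.
We put $\fL_G^+=\fL^+\cap\fL_G$.

\subsection{Conservativity of the geodesic flow}

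For a Borel set $W$ of pairs, the number of visits $N_W(z)=\#\{g\in G:gz\in W\}$ is a
$G$-invariant function. The set $W$ is \emph{wandering} if $N_W<\infty$ almost everywhere on $W$.

For $W\in\fL_G$, put $W_z=\{s\in\R:(z,s)\in W\}$, so that $W_{gz}=W_z+\tau_g(z)$.
The orbit of $(z,s)$ under the flow spends time $\Leb(W_z)$ in $W$.
The set $W$ is \emph{wandering} for the flow if this time is finite for $m_G$-almost every
$(z,s)\in W$.

In both settings, the system is \emph{conservative} if all wandering sets are null.
It is \emph{dissipative} if countably many wandering sets cover the space up to a null set.

\begin{prop}\label{dissipative}
Suppose that $\nu_o(\Lrad)=0$. Then $N_Q<\infty$ almost everywhere, for every narrow set $Q$.
The action of $G$ on $\partial_0^2X$ and the flow on $(SX,\fL_G,m_G)$ are dissipative.
\end{prop}

\begin{proof}
Let $Q$ be $R$-narrow. If $z\in Q\cap gQ$, then $c$ or $c'$ lies in $\cO(g,2R)$, by
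Lemma~\ref{narrow}(ii). So if $z\in Q$ and $N_Q(z)=\infty$, one coordinate of $z$ is radial.
By invariance, $N_Q<\infty$ almost everywhere. In particular each $Q_i$ is wandering.
The set $W=G(Q_i\times[-j,j])$ satisfies $\Leb(W_z)\leq2jN_{Q_i}(z)$, so it is wandering
for the flow. These sets cover $S_0X$, and we conclude by \eqref{null}.
\end{proof}

\begin{prop}\label{conservative}
Suppose that $\nu_o(\Lrad)=1$. Then the action of $G$ on $\partial X\times\partial X$ and
the flow on $(SX,\fL_G,m_G)$ are conservative.
\end{prop}

\begin{proof}
Let $W$ be a wandering set of pairs and $W_j=\{z\in W:N_W(z)\leq j\}$.
Since $N_W$ is invariant, $N_{W_j}\leq j$ everywhere. By \eqref{RN},
\[
j\geq\sum_{g\in G}\lambda(g^{-1}W_j)
=\int_{W_j}\sum_{g\in G}e^{\omega[c(o,go)+c'(o,go)]}\,d\lambda(c,c').
\]
If $c'\in\cO(g,R)$, then $c(o,go)+c'(o,go)\geq-2R$.
So the integrand is infinite whenever $c'$ is radial. Hence every $W_j$ is null, and so is $W$.

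Now let $W\in\fL_G$ with $m_G(W)>0$. By \eqref{null} and Fubini's theorem, there are $i,j$
and $\epsilon>0$ such that
\[
S=\{z\in Q_i:\Leb(W_z\cap[-j,j])\geq\epsilon\}
\]
has positive measure. The set $\{z\in S:N_S(z)<\infty\}$ is wandering, hence null.
So for almost every $z\in S$ there are infinitely many $g$ with $gz\in S$.
For each of them, $W_z$ has measure at least $\epsilon$ in the interval $[-j,j]-\tau_g(z)$.
These intervals escape to infinity by \eqref{time}, so $\Leb(W_z)=\infty$.
By \eqref{null}, $W$ is not wandering.
\end{proof}

We also need to know that returns occur in the direction of $c'$.

\begin{lemm}\label{forward}
Suppose that $\nu_o(\Lrad)=1$. Let $n\geq0$ and let $S\subset U_{n+1}^-\times U^+$ be Borel.
Almost every $z\in S$ lies in $gS$ for infinitely many $g\in\Gamma_n$.
\end{lemm}

\begin{proof}
Let $S_j$ be the set of $z=(c,c')\in S$ such that $c(go,o)\leq j$ for all $g$ with $z\in gS$.
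Suppose that $z\in S_j\cap gS_j$. The definition, applied to $z$ and to $g^{-1}z$, gives
$c(go,o)\leq j$ and $c(o,go)\leq j$. Hence $|g|\leq j+4r$ by Lemma~\ref{narrow}(ii).
Thus $S_j$ is wandering, and it is null by Proposition~\ref{conservative}.

So for almost every $z\in S$, the numbers $c(go,o)$ with $z\in gS$ are unbounded above.
For such $g$ we have $g^{-1}c\in U_{n+1}^-$ and $(g^{-1}c)(o,g^{-1}o)=c(go,o)$.
When this number is large, \ref{H4} gives $g^{-1}o\in U_n^-$.
\end{proof}

\begin{coro}\label{full}
Suppose that $\nu_o(\Lrad)=1$. Then
\begin{enumerate}
\item $G(U_n^-\times U_n^+)$ has full $\lambda$-measure for every $n\geq0$, hence so does
$\partial_0^2X$;
\item $\nu_o(\Lctg)=1$.
\end{enumerate}
\end{coro}

\begin{proof}
Apply Lemma~\ref{forward} to the sets $U_{l+1}^-\times U^+$. As $\nu_o(U_{l+1}^-)>0$,
Fubini's theorem shows that for almost every $c'\in U^+$, the set $\Gamma_l\cap\Gamma(c')$ is
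infinite for all $l\geq1$. Fix such a point $c'$.
The translates of $U^+$ cover $\bar X$, so it is enough to prove that the slice of
$G(U_n^-\times U_n^+)$ at $c'$ has full measure, and that $c'\in\Lctg$.

(i) Let $l=2n+1$ and $g\in\Gamma_l\cap\Gamma(c')$.
Since $U_{2n}^-\times U^+=a^{-n}(U_n^-\times U_n^+)$, the slice contains $gU_{2n}^-$.
By \ref{H2}, its complement lies in $kU^+$, where $k=ga^{-l}\in\Gamma_0$.
By \eqref{inshadow} and \eqref{bounds}, this complement has measure at most
$e^{2\omega r}e^{-\omega|k|}$. This bound is arbitrarily small, because $\omega>0$ and there are
infinitely many $g$. The statement about $\partial_0^2X$ follows from Lemma~\ref{squeeze}.

(ii) Take $l$ so large that $a^lo\in U^+$, and let $\sigma$ be a geodesic from $a^{-l}o$ to $o$.
Let $g\in\Gamma_l\cap\Gamma(c')$ and $x=g^{-1}o$. Then $(x,o)\in a^{-l}(U^-\times U^+)$, so
$d(x,o)\geq d(x,a^{-l}o)+|a^l|-2r$. Any projection $q$ of $x$ on $\sigma$ satisfies
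\[
d(q,o)\geq d(x,o)-d(x,q)\geq d(x,o)-d(x,a^{-l}o)\geq|a^l|-2r.
\]
By \eqref{segments}, $g\sigma$ is a $(\beta,|a^l|-2r)$-tail for $g$.
Moreover $c'\in\cO(g,r)$ by \eqref{inshadow}. As $l$ is arbitrarily large, $c'\in\Lctg$.
\end{proof}

\subsection{Ergodicity of the geodesic flow}

A system is \emph{ergodic} if each invariant measurable set is null or has null complement.

\begin{theo}\label{ergodic}
If $\nu_o(\Lrad)=1$, then \textup{(d5)} and \textup{(d6)} hold.
\end{theo}

\begin{proof}
Let $E\in\fB^+\otimes\fB^+$ be $G$-invariant. Its slices $E_c=\{c':(c,c')\in E\}$ belong to $\fB^+$
and satisfy $E_{g^{-1}c}=g^{-1}E_c$. Put
\[
u(c)=\frac{\nu_o(E_c\cap U^+)}{\nu_o(U^+)}\quad\text{and}\quad B=U_2^-\times U_2^+.
\]
Fix $\delta>0$. By Proposition~\ref{density} and Fubini's theorem, almost every $(c,c')$ satisfies
\begin{equation}\label{limit}
|u(g^{-1}c)-\one_E(c,c')|<\delta\quad\text{for all but finitely many }g\in\Gamma(c').
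\end{equation}
Let $S=\{(c,c')\in B:|u(c)-\one_E(c,c')|\geq\delta\}$.
By Lemma~\ref{forward}, almost every $(c,c')\in S$ lies in $gS$ for infinitely many $g\in\Gamma$.
These elements belong to $\Gamma(c')$. Since $E$ is invariant, they violate the inequality
in \eqref{limit}. Hence $S$ is null.

As $\delta$ is arbitrary, $\one_E(c,c')=u(c)$ almost everywhere on $B$.
Replace $h$ by $h^{-1}$ and exchange the two factors. This leaves $B$ unchanged, and shows that
$\one_E(c,c')$ is also a function of $c'$ alone, almost everywhere on $B$.
By Fubini's theorem, $\one_E$ is almost everywhere constant on $B$, hence on $GB$.
The latter set has full measure by Corollary~\ref{full}. This proves (d5).

Let $A\in\fL_G^+$ be flow-invariant. Up to an $m$-null set, it equals $(E\cap\partial^2X)\times\R$
for some $E\in\fB^+\otimes\fB^+$. Since $A$ is $G$-invariant and $\partial^2X$ has full measure,
$E$ agrees almost everywhere with the invariant set $\bigcap_ggE$.
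By (d5), $A$ or its complement is $m$-null, hence $m_G$-null.
\end{proof}

\begin{prop}\label{nonergodic}
If $\nu_o(\Lrad)=0$, then \textup{(d5)} and \textup{(d6)} fail.
\end{prop}

\begin{proof}
Let $V=V^-\times V^+$, with $V^\pm$ as in Lemma~\ref{saturated}.
The invariant function $N_V$ is $\fB^+\otimes\fB^+$-measurable.
It is finite almost everywhere by Proposition~\ref{dissipative}, since $V\subset U^-\times U^+$.
Choose $n\geq1$ such that $E=\{N_V<n\}$ meets $U_1^-\times U_1^+$ in a set of positive measure.
For $0\leq j<n$, the element $a^{-j}$ maps $U_1^-\times U_n^+$ into $U_1^-\times U_1^+$.
So $N_V\geq n$ on $U_1^-\times U_n^+$, which also has positive measure.

By Lemma~\ref{squeeze}, both $E$ and its complement therefore meet $\partial_0^2X$ in positive
measure. This contradicts (d5).
By \eqref{null}, the flow-invariant set $(E\cap\partial^2X)\times\R\in\fL_G^+$ contradicts (d6).
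\end{proof}

\subsection{The Hopf--Tsuji--Sullivan dichotomy}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\cP_G(\omega)<\infty$. Proposition~\ref{radial} gives (c2), so (d2) and (d2$'$) fail.
Proposition~\ref{dissipative} gives (c3$'$) and (c4).
Since $\lambda(\partial_0^2X)>0$ and $m_G\neq0$, property (c3) holds while (d3) and (d4) fail.
Finally (d5) and (d6) fail by Proposition~\ref{nonergodic}.

Suppose that $\cP_G(\omega)=\infty$. Then $\omega=\omega_G$ by Lemma~\ref{positive}, and (d2) holds
by Proposition~\ref{radial}. Corollary~\ref{full} gives (d2$'$), Proposition~\ref{conservative}
gives (d3) and (d4), and Theorem~\ref{ergodic} gives (d5) and (d6).
As before, (d2), (d3) and (d4) exclude (c2), (c3), (c3$'$) and (c4).

In either case, all the properties of one list hold and all those of the other list fail.
\end{proof}

\end{document}
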